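\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Maximum likelihood estimation for path-dependent\\ Markov-switching GARCH and ARMA models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markov-switching GARCH and ARMA models describe series whose dynamics change with a hidden regime. Their conditional variance or mean depends on the entire regime path, so the standard likelihood theory for hidden Markov models does not apply. For Markov-switching GARCH models of any order, we prove that the maximum likelihood estimator is strongly consistent and asymptotically normal under explicit conditions on the coefficients. The innovations may be Gaussian or Student, and no moment of the observations is assumed. Identifiability and non-singularity of the Fisher information are proved as soon as the regimes have distinct first ARCH coefficients. The result follows from a general theory that also covers switching ARMA models and contaminated data. The same limit distribution is attained with a criterion that can be evaluated in polynomial time.
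\end{abstract}

\section{Introduction}\label{sec:intro}

Since \citet{Ham89}, Markov-switching models have been a standard description of business cycles, interest rates and financial volatility. A hidden finite Markov chain selects the coefficients in force at each time. When an observation depends on finitely many past regimes, the maximum likelihood estimator (MLE) is well understood. \citet{Ler92} and \citet{BRR98} treat hidden Markov models, \citet{DMR04} and \citet{KS19} treat switching autoregressions, and \citet{PPS22} allow for misspecification.

A GARCH or moving-average term changes the problem. The law of each observation now depends on all past regimes, and the likelihood of $n$ observations is a sum over $K^n$ paths. This path dependence led \citet{Cai94} and \citet{HS94} to keep only ARCH terms. It also led \citet{Gra96} and \citet{HMP04} to change the recursion; \citet{Kra24} gives likelihood asymptotics for models of the latter type. For the path-dependent models, stationarity conditions are due to \citet{FRZ01} and \citet{FZ01}. Moment and Bayesian estimators are developed by \citet{FZ08} and \citet{BPR10}, while \citet{Aug14} and \citet{WCD22} compute the MLE by simulation.

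Less is known about the distribution of the MLE. \citet{FRZ01} prove consistency in the ARCH case. \citet{Xie09} obtains consistency with GARCH terms and examines normality by simulation. \citet{FP24} give consistency and normality for general switching models with a Markovian latent state, with switching GARCH among their motivating examples, under high-level regularity conditions on that process. Even for hidden Markov models, non-singularity of the limiting information is usually a hypothesis; see \citet{Dou05} for a criterion. To our knowledge, it has remained open whether the switching model admits a counterpart of the theorems of \citet{BHK03} and \citet{FZ04} for ordinary GARCH, that is, asymptotic normality under strict stationarity and explicit conditions on the coefficients, without moments of the data.

We prove such a theorem. Our starting point is the treatment of threshold ARMA models by \citet{GFGR22}. They combine a geometric expansion of the residual, due to \citet{LT05}, with a loss function that has a bounded derivative. A change in past regime indicators then has a summable effect on the criterion, although the residuals have infinite memory. They use this to compare the indicators generated by two nearby thresholds. We use it to compare two arbitrary hidden paths. This bounds the total interaction between past and future regimes, and shows that the predictive density forgets its initial condition.

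Two further steps are needed. First, we obtain the convergence of the score and the Hessian by interpolation, which avoids any stability analysis of the derivatives of the filter. Second, we show that along geometrically growing observations the predictive law splits into one component per regime path. This gives both identifiability and a non-singular information matrix.

Section~\ref{sec:methods} defines the models and the estimator. Section~\ref{sec:properties} contains the general asymptotic theory, and Section~\ref{sec:garch} the main result on GARCH models. Section~\ref{sec:concl} discusses what remains open. All proofs are in the Supplement.

\section{Methodology}\label{sec:methods}

\subsection{Model setup and notation}

Let $\{S_t\}_{t\in\mathbb Z}$ be a stationary Markov chain on $\{1,\dots,K\}$, $K\ge2$, with transition probabilities $P_{jk}>0$. Let $\{\eta_t\}$ be i.i.d.\ with a given density $f$, and independent of $\{S_t\}$. For $p,q\ge1$ consider the recursion
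\begin{equation}\label{eq:rec}
h_t=\omega_{S_t}+\sum_{i=1}^q\alpha_{S_t,i}Y_{t-i}+\sum_{j=1}^p\beta_{S_t,j}h_{t-j},
\end{equation}
together with one of the observation equations
\begin{align*}
\text{GARCH:}&\quad X_t=h_t^{1/2}\eta_t, & Y_t&=X_t^2;\\
\text{ARMA:}&\quad X_t=h_t+\sigma_{S_t}\eta_t, & Y_t&=X_t.
\end{align*}
In the second case, substituting $h_t=X_t-\sigma_{S_t}\eta_t$ gives the usual form of an ARMA model with switching coefficients. Only $X_1,\dots,X_n$ are observed. The free parameters are collected in $\theta\in\Theta\subset\mathbb R^d$. The map from $\theta$ to the coefficients and transition probabilities is affine and one-to-one, so linear restrictions are allowed.

The vector $\mathbf Y_t=(Y_t,\dots,Y_{t-q+1},h_t,\dots,h_{t-p+1})^\intercal$ satisfies $\mathbf Y_t=\mathbf A_t\mathbf Y_{t-1}+\mathbf b_t$, where $(\mathbf A_t,\mathbf b_t)$ is a function of $(S_t,\eta_t)$. The top Lyapunov exponent is the almost sure limit of $n^{-1}\log\|\mathbf A_n\cdots\mathbf A_1\|$. Its negativity is the standard condition for strict stationarity. For GARCH$(1,1)$ it equals $E\log(\alpha_{S_1,1}\eta_0^2+\beta_{S_1,1})$.

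\subsection{Likelihood estimation}

Let $\mathbf B_k$ be the companion matrix with first row $(\beta_{k,1},\dots,\beta_{k,p})$. Take a regime path $s$ and a real sequence $x$, and put $y_t=x_t^2$ for GARCH and $y_t=x_t$ for ARMA. Solving \eqref{eq:rec} backwards gives
\begin{equation}\label{eq:repr}
h_t(\theta;s,x)=\sum_{j\ge0}\big(\mathbf B_{s_t}\cdots\mathbf B_{s_{t-j+1}}\big)_{11}
\Big\{\omega_{s_{t-j}}+\sum_{i=1}^q\alpha_{s_{t-j},i}\,y_{t-j-i}\Big\}.
\end{equation}
With the loss $\rho=-\log f$ and $h_t=h_t(\theta;s,x)$, define
\[
\varphi_t(\theta;s,x)=\log P_{s_{t-1}s_t}-
\begin{cases}
\frac12\log h_t+\rho\big(x_t/h_t^{1/2}\big)&\text{(GARCH)},\\[2pt]
\log\sigma_{s_t}+\rho\big((x_t-h_t)/\sigma_{s_t}\big)&\text{(ARMA)}.
\end{cases}
\]
For a starting time $a\le t$ and a path $\bar s$ that fixes the regimes before $a$, let
\begin{equation}\label{eq:L}
L_{a,t}(\theta\mid\bar s,x)=\sum_{s_a,\dots,s_t}\exp\sum_{u=a}^t\varphi_u(\theta;s,x),
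\qquad
q_{a,t}(\theta\mid\bar s,x)=\log\frac{L_{a,t}(\theta\mid\bar s,x)}{L_{a,t-1}(\theta\mid\bar s,x)},
\end{equation}
where $s_u=\bar s_u$ for $u<a$ and $L_{a,a-1}=1$. We write $x^{[a]}$ for $x$ with the entries before time $a$ set to $0$, and $s^{[a]}$ for $s$ with those entries set to $1$. The constant path is denoted by $\one$. The log-likelihood is
\[
\ell_n(\theta)=\log L_{1,n}(\theta\mid\one,X^{[1]}).
\]
It sums over all $K^n$ paths. The pre-sample values are $S_0=1$, $X_u=0$ and $h_u=\omega_1/(1-\sum_j\beta_{1,j})$. We call MLE any measurable $\hat\theta_n\in\Theta$ such that
\begin{equation}\label{eq:mle}
\sup_\Theta\ell_n-\ell_n(\hat\theta_n)\to0\quad\text{a.s.}
\end{equation}

For computation, let $\ell_n^{(m)}$ be obtained from $\ell_n$ by replacing each $\varphi_t(\theta;s,X^{[1]})$ with $\varphi_t(\theta;s^{[a]},X^{[a]})$, where $a=\max(1,t-m+1)$. Each term then involves at most $m$ regimes. The forward recursion therefore evaluates $\ell_n^{(m)}(\theta)$ in $O(nmK^m)$ operations.

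\section{Large sample properties}\label{sec:properties}

The data need not follow the fitted model. We use the following conditions.
\begin{description}
\item[(A1)] $X_t=F(\xi_t,\xi_{t-1},\dots)$ with $\xi_t=(S_t,\zeta_t)$. Here $\{S_t\}$ is a stationary finite Markov chain with positive transition probabilities, and $\{\zeta_t\}$ is i.i.d.\ and independent of it. There are $X_t^{(l)}=F_l(\xi_t,\dots,\xi_{t-l+1})$ and $\epsilon,c,C>0$ such that $E|X_t|^\epsilon<\infty$ and $E|X_t-X_t^{(l)}|^\epsilon\le Ce^{-cl}$.
\item[(A1$'$)] $\{X_t\}$ is the stationary solution of the model at an interior point $\theta_0$ of $\Theta$. The top Lyapunov exponent at $\theta_0$ is negative, and $E|\eta_t|^\epsilon<\infty$ for some $\epsilon>0$.
\item[(A2)] $\Theta$ is compact and has a compact neighborhood $\Theta'$ on which the following hold. All $P_{jk}$ are positive. All $\omega_k,\alpha_{k,i},\beta_{k,j}$ are positive (GARCH), or all $\sigma_k$ are positive (ARMA). For some $C$ and $\gamma_0<1$, every product of $j$ of the matrices $\mathbf B_k$ has norm at most $C\gamma_0^j$.
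\item[(A3)] $f$ is positive and infinitely differentiable. For some $b\ge0$, $|D^j\rho(z)|\le C(1+|z|)^b$ for $j=1,2,3$, where $D=z\,d/dz$ (GARCH) or $D=d/dz$ (ARMA).
\item[(A4)] One of the following holds for some $\delta>0$: (a) the model is GARCH and $b=0$; (b) the model is GARCH, (A1$'$) holds and $E|\eta_t|^{2b+\delta}<\infty$; (c) the model is ARMA and $E|X_t|^{2b+2+\delta}<\infty$.
\end{description}

Assumption (A1$'$) means that the model is correctly specified, and it implies (A1) by Lemma~\ref{lem:ned}. Assumption (A1) still holds after contamination by i.i.d.\ additive or replacement outliers that have a fractional moment. The last part of (A2) is an invertibility condition. It holds if $\sum_j|\beta_{k,j}|<1$ for every $k$, and it does not restrict the $\alpha_{k,i}$, so individual regimes may be explosive.

In (A3), $b=0$ is the case of a loss with bounded derivative. It includes every Student density, in both models. The Gaussian density has $b=2$ for GARCH and $b=1$ for ARMA. Thus (A4) is automatic for a correctly specified Gaussian GARCH model. With a Student loss it is automatic for GARCH even under contamination.

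The first theorem constructs the limiting criterion and gives consistency.

\begin{theorem}\label{thm:cons}
Under (A1)--(A4), the limit $q_t(\theta)=\lim_{a\to-\infty}q_{a,t}(\theta\mid\one,X^{[a]})$ exists a.s., uniformly on $\Theta$. The function $Q(\theta)=Eq_t(\theta)$ is finite and continuous. Moreover:
\begin{description}
\item[(i)] the distance from $\hat\theta_n$ to the set of maximizers of $Q$ tends to zero a.s.;
\item[(ii)] under (A1$'$), $q_t(\theta_0)$ is the conditional log-density of $X_t$ given $X_{t-1},X_{t-2},\dots$, and $\theta$ maximizes $Q$ if and only if $q_t(\theta)=q_t(\theta_0)$ a.s.
\end{description}
\end{theorem}

For the limit distribution, define at an interior maximizer $\theta_*$ of $Q$ the matrices
\[
H=-E\nabla^2q_0(\theta_*),\qquad
J=\sum_{t\in\mathbb Z}E\big[\nabla q_0(\theta_*)\nabla q_t(\theta_*)^\intercal\big].
\]

\begin{theorem}\label{thm:clt}
Under (A1)--(A4), $H$ and $J$ are well defined, and the following hold.
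\begin{description}
\item[(i)] If $\theta_*$ is the only maximizer of $Q$ and $H$ is invertible, then
\[
\sqrt n(\hat\theta_n-\theta_*)\xrightarrow{d}N(0,H^{-1}JH^{-1}),\qquad
-n^{-1}\nabla^2\ell_n(\hat\theta_n)\xrightarrow{a.s.}H.
\]
\item[(ii)] Under (A1$'$) and for $\theta_*=\theta_0$, both $H$ and $J$ equal the Fisher information
$I=E[\nabla q_0(\theta_0)\nabla q_0(\theta_0)^\intercal]$.
\end{description}
\end{theorem}

As in \citet{BRR98} and \citet{DMR04}, the proofs approximate the log-likelihood by a stationary sum. Those papers use the fact that the regimes form a Markov chain given the data, which is false here. We use instead a bound on the interaction across each time point, a random analogue of the bounded distortion property of \citet{Bow75}. It allows us to apply the contraction theorem of \citet{Bir57}, a standard tool for finite-state filters \citep{AZ97}, to blocks of growing length.

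Finally, the exponential number of paths is not an obstacle to attaining these limits.

\begin{proposition}\label{prop:comp}
Assume (A1)--(A3), and let $m=\lceil A\log n\rceil$ with a sufficiently large constant $A$. Then $\sup_\Theta|\ell_n^{(m)}-\ell_n|\to0$ a.s. Hence $\ell_n^{(m)}$ can be evaluated in time polynomial in $n$, and its maximizers satisfy \eqref{eq:mle}.
\end{proposition}

\section{Application: Markov-switching GARCH models}\label{sec:garch}

Theorem~\ref{thm:clt} leaves two hypotheses to be checked: uniqueness of the maximizer and invertibility of $H$. For GARCH models both follow from an ordering of the first ARCH coefficients, which also fixes the labels of the regimes.

\begin{theorem}\label{thm:garch}
Consider the GARCH model with any $K\ge2$ and $p,q\ge1$. Assume (A1$'$), (A2) and
\begin{equation}\label{eq:order}
\alpha_{1,1}<\alpha_{2,1}<\dots<\alpha_{K,1}\qquad\text{on }\Theta.
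\end{equation}
Let $f$ be Gaussian, Student, or any density that satisfies (A3) and has a finite moment of order larger than $2b$. Then:
\begin{description}
\item[(i)] $\theta_0$ is the only maximizer of $Q$, and $I$ is positive definite;
\item[(ii)] $\hat\theta_n\to\theta_0$ and $-n^{-1}\nabla^2\ell_n(\hat\theta_n)\to I$ a.s.;
\item[(iii)] $\sqrt n(\hat\theta_n-\theta_0)\xrightarrow{d}N(0,I^{-1})$ and $2\{\ell_n(\hat\theta_n)-\ell_n(\theta_0)\}\xrightarrow{d}\chi^2_d$.
\end{description}
\end{theorem}

The theorem covers series with infinite variance. For example, take standard Gaussian innovations, $p=q=1$ and $\alpha_{k,1}+\beta_{k,1}=1$ in every regime. The Lyapunov exponent is negative by Jensen's inequality, while $Eh_t=E\omega_{S_t}+Eh_{t-1}$ forces $EX_t^2=\infty$. Unlike the single-regime theory, the theorem needs no condition on common roots of the ARCH and GARCH polynomials.

\section{Conclusions}\label{sec:concl}

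Theorem~\ref{thm:garch} justifies the usual standard errors and likelihood ratio regions for path-dependent Markov-switching GARCH models under strict stationarity. With a loss of bounded derivative, Theorem~\ref{thm:clt} also describes the estimator under contamination, around the maximizer of $Q$.

Some cases are not settled here. For ARMA models, and for GARCH models with tied first ARCH coefficients, uniqueness of the maximizer and invertibility of $H$ remain assumptions. We take $K$ and $f$ as given and exclude boundary parameters. The degree of the polynomial in Proposition~\ref{prop:comp} can be large for persistent or heavy-tailed series. Finally, a stationary model may have a regime with $\sum_j\beta_{k,j}\ge1$. The expansion \eqref{eq:repr} is then no longer geometric along every path, and a different argument is needed.

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}
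\begin{center}\Large\bf Supplement\end{center}

\section{Proofs}

The positive constants $c,C$ may change from line to line. Let $\|\cdot\|_{r,A}$ be the supremum over $A$ of all partial derivatives of order at most $r$. We use the Landau--Kolmogorov inequality
\begin{equation}\label{eq:LK}
\|u\|_{2,\Theta}\le C\|u\|_{0,\Theta'}^{1/3}\,\|u\|_{3,\Theta'}^{2/3}.
\end{equation}
It follows from finite differences with a step proportional to $(\|u\|_{0,\Theta'}/\|u\|_{3,\Theta'})^{1/3}$.

A sequence of random variables $R_N\ge0$ is called \emph{small} if $ER_N^\epsilon\le Ce^{-c\sqrt N}$ for some $\epsilon>0$. It is called \emph{tempered} if $ER_N^\epsilon\le CN^C$ for some $\epsilon>0$. We may take $\epsilon\le1$. Subadditivity of $x^\epsilon$ and H\"older's inequality give the following facts. Finite sums, tail sums and positive powers of small sequences are small. The product of a small and a tempered sequence is small. A small sequence is a.s.\ summable. If $R_N$ is small and $\|R_N\|_{L^r}\le CN^C$, then $\|R_N\|_{L^{r'}}\le Ce^{-c\sqrt N}$ for each $r'<r$.

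Fix $\gamma<1$ with $\gamma^3>\gamma_0$, and put
\[
[x]_t=1+\sum_{j\ge0}\gamma^j|x_{t-j}|,\qquad U_t=[X]_t .
\]
Under (A1), $U_t$ is stationary and has a finite moment of some positive order.

\begin{lemma}\label{lem:ned}
Assumption (A1$'$) implies (A1).
\end{lemma}

\subsubsection*{Proof of Lemma \ref{lem:ned}}
Take $\zeta_t=\eta_t$ and $\Pi_l=\mathbf A_l\cdots\mathbf A_1$. The variables $l^{-1}\log\|\Pi_l\|$ converge a.s.\ to a negative limit. They are bounded above by the uniformly integrable averages of $\log^+\|\mathbf A_t\|$. Hence, for some $l$, $E(\log\|\Pi_l\|\mid S_0=k)<0$ for all $k$. For small $\epsilon>0$ it follows that $\max_kE(\|\Pi_l\|^\epsilon\mid S_0=k)<1$. By the Markov property, $\max_kE(\|\Pi_j\|^\epsilon\mid S_0=k)\le Ce^{-cj}$ for all $j$.

The $j$th term of $\mathbf Y_t=\sum_{j\ge0}\mathbf A_t\cdots\mathbf A_{t-j+1}\mathbf b_{t-j}$ therefore has $\epsilon$th moment at most $Ce^{-cj}$. Truncating the series at $j<l$ gives (A1) for ARMA. For GARCH, let $h_t^{(l)}\ge0$ be the truncated variance, and take $X_t^{(l)}=(h_t^{(l)})^{1/2}\eta_t$. Then use $|X_t-X_t^{(l)}|\le|h_t-h_t^{(l)}|^{1/2}|\eta_t|$. \qed

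\medskip
The next lemma is where the geometric expansion is combined with the bound on the derivative of the loss.

\begin{lemma}\label{lem:lip}
Under (A2) and (A3) there is $\kappa\ge1$ such that, for all paths $s,s'$ and all sequences $x,x'$ with $[x]_t,[x']_t<\infty$,
\begin{align}
\|\varphi_t(\cdot;s,x)\|_{3,\Theta'}&\le C[x]_t^\kappa,\label{eq:size}\\
\|\varphi_t(\cdot;s,x)-\varphi_t(\cdot;s',x')\|_{0,\Theta'}
&\le C([x]_t+[x']_t)^\kappa\sum_{j\ge0}\gamma^j\big\{1(s_{t-j}\ne s'_{t-j})+|x_{t-j}-x'_{t-j}|\big\}.\label{eq:lip}
\end{align}
The same bounds hold with $h_t$ in place of $\varphi_t$. If (A1) and (A4) also hold, then
\[
W_t=1+\sup_s\big\{\|\varphi_t(\cdot;s,X)\|_{1,\Theta'}+\|\varphi_t(\cdot;s,X)\|_{2,\Theta'}^{1/2}\big\}
\]
has a finite moment of some order larger than $2$.
\end{lemma}

\subsubsection*{Proof of Lemma \ref{lem:lip}}
By (A2) and the product rule, the derivatives of order at most $3$ of a product of $j$ companion matrices are $O((1+j)^3\gamma_0^j)=O(\gamma^{3j})$. Thus \eqref{eq:repr} gives $\|h_t\|_{3,\Theta'}\le C[x]_t^2$. If $k$ is the smallest lag at which $s$ and $s'$ differ, it also gives
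\[
|h_t(\theta;s,x)-h_t(\theta;s',x')|\le C\sum_{j\ge k}\gamma^{3j}(1+|y_{t-j}|)+C\sum_{j\ge1}\gamma^{3j}|y_{t-j}-y'_{t-j}|.
\]
The first sum is at most $C\gamma^k[x]_t^2$. The second is at most $C([x]_t+[x']_t)\sum_j\gamma^j|x_{t-j}-x'_{t-j}|$. This proves both bounds for $h_t$.

The $P_{jk}$, the $\sigma_k$ and the GARCH variance are bounded away from zero. So \eqref{eq:size} follows from (A3) and the chain rule. If $k\le1$, \eqref{eq:lip} follows from \eqref{eq:size}. If $k\ge2$, it follows from the mean value theorem in $(h_t,x_t)$, since $|\rho'(z)|\le C(1+|z|)^b$ in both models.

We turn to $W_t$. For ARMA, the argument of $\rho$ and its derivatives are $O(U_t)$. Hence $W_t\le CU_t^{b+1}$, and (A4)(c) applies.

For GARCH we adapt the fractional moment arguments of \citet{BHK03} and \citet{FZ04}. The $j$th term $T_j$ of \eqref{eq:repr} is a polynomial of degree at most $j+1$, with non-negative coefficients, in quantities that are bounded away from zero. Its derivatives of order at most $2$ are therefore bounded by $C(1+j)^2T_j$. Also, for every $\epsilon\in(0,1]$,
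\[
T_j/h_t\le\min(1,C\gamma_0^jU_{t-j}^2)\le C\gamma_0^{j\epsilon}U_{t-j}^{2\epsilon}.
\]
Since $\epsilon$ is arbitrary and $|\log h_t|\le C+2\log U_t$, the variable $\sup_s\|\log h_t(\cdot;s,X)\|_{2,\Theta'}$ has moments of all orders. If $b=0$, then $|\rho(z)|\le C+C\log(1+|z|)$, and $W_t$ has moments of all orders.

It remains to treat (A4)(b) with $b>0$. Let $h_t^0$ be the true variance, and fix $m\ge1$. All coefficients are positive, so uniformly in $\theta$ and $s$,
\[
h_t(\theta;s,X)\ge c_m\Big(1+\sum_{i=1}^{m+q}X_{t-i}^2\Big).
\]
Iterating \eqref{eq:rec} and using $h_u^0\ge ch_{u-1}^0$, we also have
\[
h_t^0\le C_m\Big(1+\sum_{i=1}^{m+q}X_{t-i}^2+h^0_{t-m}\Big),\qquad
h^0_{t-m}\sum_{i=1}^m\eta_{t-i}^2\le C_m\sum_{i=1}^mX_{t-i}^2 .
\]
Hence $R_t=\sup_{\theta,s}h_t^0/h_t(\theta;s,X)\le C_m\{1+(\sum_{i=1}^m\eta_{t-i}^2)^{-1}\}$. As $f$ is bounded near zero, the right side has moments of every order below $m/2$. Since $m$ is arbitrary, $R_t$ has moments of all orders. The argument of $\rho$ is at most $|\eta_t|R_t^{1/2}$ in absolute value. So $W_t$ is at most $(1+|\eta_t|)^b$ times a variable with moments of all orders, and H\"older's inequality completes the proof. \qed

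\begin{lemma}\label{lem:forget}
Under (A1)--(A3) there is a small sequence $\mathcal E_N$ such that
\[
\|q_{a,0}(\cdot\mid\bar s,x)-q_{a',0}(\cdot\mid\bar s',x')\|_{2,\Theta}\le\mathcal E_N
\]
for all $a,a'\in\{-N-1,-N\}$, all $\bar s,\bar s'$, and all $x\in\{X,X^{[a]}\}$, $x'\in\{X,X^{[a']}\}$. The same $\mathcal E_N$ works for every family of functions $\varphi_u$ that satisfies \eqref{eq:size} and \eqref{eq:lip}, with given constants, on $X$ and its truncations.
\end{lemma}

\subsubsection*{Proof of Lemma \ref{lem:forget}}
Call the difference $\Delta(\theta)$, and let $T_N=\sum_{u=-N-1}^0U_u^\kappa$. This sequence is tempered. Differentiating \eqref{eq:L} and using \eqref{eq:size} gives
\begin{equation}\label{eq:crude}
\|\Delta\|_{3,\Theta'}\le CT_N^3 .
\end{equation}
By \eqref{eq:LK}, it suffices to bound $\|\Delta\|_{0,\Theta'}$ by a small sequence. We may assume that $m=\lfloor\sqrt N\rfloor\ge3$.

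\emph{Reduction to matrices.} Split $\{-m^2,\dots,-1\}$ into consecutive blocks $I_0,\dots,I_{m-1}$ of length $m$, and let $t_i$ be the last time in $I_{i-1}$. For $t_1<u\le0$, replace $\varphi_u(\theta;s,x)$ with $\tilde\varphi_u=\varphi_u(\theta;s^{[u-m+1]},X^{[u-m+1]})$. By \eqref{eq:lip}, this changes $\log L_{a,0}$ and $\log L_{a,-1}$ by at most
\[
R_N=C\gamma^m\sum_{u=-N}^0U_u^\kappa U_{u-m},
\]
which is small.

For $u\in I_i$, the term $\tilde\varphi_u$ depends only on the regime words $w$ in $I_{i-1}$ and $w'$ in $I_i$. Define the positive matrix $M_i(w,w')=\exp\sum_{u\in I_i}\tilde\varphi_u$. For a word $w$ in the last block, let $v(w)=\sum_{s_0}\exp\tilde\varphi_0$. After the replacement, $q_{a,0}$ becomes
\[
\log\frac{\mu M_1\cdots M_{m-1}v}{\mu M_1\cdots M_{m-1}e},
\]
where $e$ is a vector of ones and $\mu$ is a positive row vector. Only $\mu$ depends on $(a,\bar s,x)$. By \eqref{eq:lip}, changing $w$ changes $\log M_i(w,w')$ by at most
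\[
D_i=C\sum_{k\ge1}\gamma^kU_{t_i+k}^\kappa .
\]
The law of $D_i$ does not depend on the block length.

Let $d_H(\mu,\mu')=\max_{w,w'}\log\{\mu_w\mu'_{w'}/(\mu'_w\mu_{w'})\}$ be Hilbert's projective distance. The theorem of \citet{Bir57} states that if the rows of a positive matrix $M$ are within distance $\Lambda$ of each other, then
$d_H(\mu M,\mu'M)\le\min\{\Lambda,\tanh(\Lambda/4)\,d_H(\mu,\mu')\}$.
For $M_i$ we can take $\Lambda=2D_i$. Moreover, $|\log(\mu v/\mu e)-\log(\mu'v/\mu'e)|\le d_H(\mu,\mu')$ for all positive $\mu,\mu'$. Therefore
\begin{equation}\label{eq:birk}
\|\Delta\|_{0,\Theta'}\le4R_N+2D_1\prod_{i=2}^{m-1}\tanh(D_i/2).
\end{equation}
The factor $D_1$ is tempered. It remains to show that the product has mean at most $Ce^{-cm}$.

\emph{Contraction at typical times.} Choose $\lambda>1$ with $\gamma\lambda^\kappa<1$, and let $l=\lfloor m/3\rfloor$. For a constant $A>1$ define
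\[
G_i=\{|X_{t_i+j}|\le A\lambda^{|j|}\text{ for all }j\in\mathbb Z\},\qquad
G_i'=\{|X^{(l)}_{t_i+j}|\le A\lambda^{|j|}-1\text{ for }|j|\le l\}.
\]
By (A1) and Markov's inequality, we can fix $A$ so that $\PP(G_i')\ge1/2$ for all $l$. The same inequality gives
\[
\PP(G_i'\setminus G_i)\le C(2l+1)e^{-cl}+C\sum_{|j|>l}\lambda^{-\epsilon|j|}\le Ce^{-cm}.
\]
On $G_i$ we have $U_{t_i+k}\le C\lambda^k$ for all $k\ge0$. Hence $D_i\le C$ there, and $\tanh(D_i/2)\le1-c_0$ for a constant $c_0\in(0,1)$.

The event $G_i'$ depends only on $\xi_u$ for $t_i-2l<u\le t_i+l$, and these windows are disjoint. Let $p_*$ be the smallest transition probability in (A1). For any event $B$ determined by $\{\xi_u:u>t\}$, the Markov property gives
\[
\PP(B\mid\xi_u,\ u\le t)\ge p_*\sum_k\PP(B\mid S_{t+1}=k)\ge p_*\PP(B).
\]
By successive conditioning, the mean of the product in \eqref{eq:birk} is at most $(1-c_0p_*/2)^{m-2}+Cme^{-cm}$. \qed

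\begin{lemma}\label{lem:limit}
Under (A1)--(A4) there is a stationary ergodic sequence of random functions $q_t$, with $q_t$ determined by $\{X_u:u\le t\}$, such that
\[
\sup_{\bar s}\ \max_{x\in\{X,X^{[t-N]}\}}\|q_{t-N,t}(\cdot\mid\bar s,x)-q_t\|_{2,\Theta}
\]
is small. For some $r>2$ we have $\|q_t\|_{1,\Theta}\in L^r$ and $\|q_t\|_{2,\Theta}\in L^{r/2}$. For $x=X$, the convergence also holds in these two senses, uniformly in $\bar s$. Finally,
\begin{equation}\label{eq:add}
\sup_n\Big\|\ell_n-\sum_{t=1}^nq_t\Big\|_{2,\Theta}<\infty\quad\text{a.s.}
\end{equation}
\end{lemma}

\subsubsection*{Proof of Lemma \ref{lem:limit}}
The first claim follows by summing the bounds of Lemma~\ref{lem:forget} over the starting time. The limit is a fixed function of the shifted ergodic sequence $X$, so it is stationary and ergodic.

Let $T=\sum_{u=t-N-1}^tW_u$. For $a\ge t-N-1$, differentiation of \eqref{eq:L} gives
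\[
\|q_{a,t}(\cdot\mid\bar s,X)\|_{1,\Theta}\le CT,\qquad
\|q_{a,t}(\cdot\mid\bar s,X)\|_{2,\Theta}\le CT^2 .
\]
By Lemma~\ref{lem:lip}, $\|T\|_{L^{r_0}}\le CN$ for some $r_0>2$. Take $r\in(2,r_0)$. The increments in $N$, maximized over $\bar s$, are small and obey these bounds up to a factor $2$. Their norms in $L^r$ and $L^{r/2}$, respectively, are therefore summable. This proves the claims on moments.

Finally, $\ell_n=\sum_{t=1}^nq_{1,t}(\cdot\mid\one,X^{[1]})$. By stationarity, the distances of these terms from $q_t$ form a small sequence in $t$. They are a.s.\ summable, which gives \eqref{eq:add}. \qed

\subsubsection*{Proof of Theorem \ref{thm:cons}}
By Lemma~\ref{lem:limit}, $q_t$ is continuous and $E\|q_t\|_{0,\Theta}<\infty$, so $Q$ is continuous. The ergodic theorem in $C(\Theta)$ and \eqref{eq:add} give $\sup_\Theta|n^{-1}\ell_n-Q|\to0$ a.s. Part (i) follows from the compactness of $\Theta$.

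Assume (A1$'$). By (A2), iteration of \eqref{eq:rec} shows that the true $h_t$ equals $h_t(\theta_0;S,X)$. So $\exp\varphi_t(\theta_0;S,X)$ is the conditional density of $(S_t,X_t)$ given $\{(S_u,X_u):u<t\}$. By Bayes' formula, $\exp q_{a,t}(\theta_0\mid S,X)$ is the conditional density of $X_t$ given
\[
\mathcal G_{a,t}=\sigma(X_u,\ u<t;\ S_u,\ u<a).
\]
The conditional density given $\{X_u:u<t\}$ alone is thus an average of $\exp q_{a,t}(\theta_0\mid\bar s,X)$ over $\bar s$. The convergence in Lemma~\ref{lem:limit} is uniform in $\bar s$. Hence this density, evaluated at $X_t$, equals $\exp q_t(\theta_0)$.

For every $\theta$, $\exp q_{a,t}(\theta\mid\one,X)$ integrates to one in $x_t$. Fatou's lemma gives $E\exp\{q_t(\theta)-q_t(\theta_0)\}\le1$. Since $u\le e^u-1$, with equality only at $u=0$, part (ii) follows. \qed

\subsubsection*{Proof of Theorem \ref{thm:clt}}
By Lemma~\ref{lem:limit}, $Q$ can be differentiated twice under the expectation. So $H$ exists, and $V_t=\nabla q_t(\theta_*)$ is centered and lies in $L^r$.

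We approximate $V_0$ by a function of finitely many $\xi_u$. Let $x'_u=X_u^{(N)}$ for $u\ge-N$, and $x'_u=0$ otherwise. By \eqref{eq:lip} and (A1),
\[
\|q_{-N,0}(\cdot\mid\one,X^{[-N]})-q_{-N,0}(\cdot\mid\one,x')\|_{0,\Theta'}
\]
is small. The corresponding norm of order $3$ is tempered, as in \eqref{eq:crude}. Put $V^N=\nabla q_{-N,0}(\theta_*\mid\one,x')$, which is a function of $\xi_{-2N},\dots,\xi_0$. By \eqref{eq:LK} and Lemma~\ref{lem:limit}, $|V_0-V^N|$ is small.

Let $\bar V^N$ be $V^N$ with each coordinate clipped to $[-A,A]$, where $A\ge1$. Comparing it with the clipped version of $V_0$ gives
\[
E|V_0-\bar V^N|^2\le CA^{2-r}+CA^2e^{-c\sqrt N}.
\]
With $A=e^{c\sqrt N/4}$, we conclude that $\sum_l\|V_0-E(V_0\mid\xi_{-l},\dots,\xi_l)\|_{L^2}<\infty$. The sequence $\xi$ is uniformly mixing at a geometric rate. These are the hypotheses of \citet[Theorem 21.1]{Bil68} for centered functions of a uniformly mixing sequence. That theorem gives absolute convergence of the series $J$ and, with the Cram\'er--Wold device, $n^{-1/2}\sum_{t=1}^nV_t\xrightarrow{d}N(0,J)$. In directions of zero limiting variance the sum tends to zero in $L^2$. By \eqref{eq:add}, $\Xi_n=n^{-1/2}\nabla\ell_n(\theta_*)$ has the same limit.

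\textbf{(i)} The ergodic theorem and \eqref{eq:add} give $n^{-1}\nabla^2\ell_n\to\nabla^2Q$ a.s., uniformly near $\theta_*$. Since $\hat\theta_n\to\theta_*$, the claim on the Hessian follows. Moreover, for any random $u=o_p(\sqrt n)$,
\begin{equation}\label{eq:quad}
\ell_n(\theta_*+u/\sqrt n)-\ell_n(\theta_*)=u^\intercal\Xi_n-\tfrac12u^\intercal\{H+o_p(1)\}u .
\end{equation}
The matrix $H$ is positive definite, because it is invertible and $\theta_*$ is a maximizer. By \eqref{eq:mle}, comparison with $u=0$ shows that $\hat u=\sqrt n(\hat\theta_n-\theta_*)$ is $O_p(1)$. Comparison with $u=H^{-1}\Xi_n$ then gives $\hat u=H^{-1}\Xi_n+o_p(1)$.

\textbf{(ii)} As a function of $x_t$, $\exp q_{a,t}(\theta\mid S,X)$ is a finite mixture of location-scale transforms of $f$. Its weights, locations and scales are smooth in $\theta$, and for GARCH the locations are zero. Differentiation in location and in log-scale acts through the operators $u\mapsto-u'$ and $u\mapsto-(zu)'$. By (A3) and (A4), applying at most two of the relevant operators to $f$ gives an integrable function. If $u$ and its image under either operator are integrable, the image has integral zero. Hence the first two $\theta$-derivatives of the mixture integrate to zero. At $\theta_0$ this reads
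\[
E(\nabla q_{a,t}\mid\mathcal G_{a,t})=0,\qquad
E\big(\nabla^2q_{a,t}+\nabla q_{a,t}\nabla q_{a,t}^\intercal\big)=0 .
\]
Let $a\to-\infty$, using the convergence in mean from Lemma~\ref{lem:limit}. The first identity shows that $V_t$ is a martingale difference sequence, so $J=I$. The second gives $H=I$. \qed

\subsubsection*{Proof of Proposition \ref{prop:comp}}
By \eqref{eq:lip}, $\sup_\Theta|\ell_n^{(m)}-\ell_n|\le C\gamma^m\sum_{t=1}^nU_t^\kappa U_{t-m}$. For some $\epsilon\in(0,1]$, the right side has $\epsilon$th moment at most $Cn\gamma^{m\epsilon}$. This is summable in $n$ when $A$ is large. \qed

\subsubsection*{Proof of Theorem \ref{thm:garch}}
Parts (ii) and (iii) follow from part (i), Theorems~\ref{thm:cons} and~\ref{thm:clt}, and \eqref{eq:quad}. To prove (i), we treat two situations together.
\begin{description}
\item[Case 1.] $\theta_1$ maximizes $Q$, so that $q_t(\theta_1)=q_t(\theta_0)$ a.s. Put $v=\theta_1-\theta_0$.
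\item[Case 2.] $v^\intercal Iv=0$, so that the directional derivative $\partial_vq_t(\theta_0)$ vanishes a.s.
\end{description}
A dot denotes the derivative of a coefficient in the direction $v$. In Case 1 this is the difference of its values at $\theta_1$ and $\theta_0$. We show that all dotted coefficients vanish, which gives $v=0$. Shrink $\Theta'$ so that \eqref{eq:order} holds on it.

\emph{Step 1: the limiting filter.} Consider the state $z=(s_1,h_1,h_0,\dots,h_{2-p})$. For all $\theta\in\Theta'$, all paths, and $X$ or any of its truncations, it lies in the compact set $\mathcal Z=\{1,\dots,K\}\times[c,CU_0^2]^p$. Let $\pi_{a,\theta}$ be the law of $z$ when $s_u=1$ for $u<a$ and $(s_a,\dots,s_1)$ has weight proportional to $P_{s_0s_1}\exp\sum_{u=a}^0\varphi_u(\theta;s,X)$.

Let $F(\theta,z)$ be smooth with $\|F\|_{3,\Theta'\times\mathcal Z}\le1$, and replace $\varphi_1$ with $\log P_{s_0s_1}+\log\{2+F(\theta,z)\}$. By the bounds on $h_t$ in Lemma~\ref{lem:lip}, \eqref{eq:size} and \eqref{eq:lip} still hold, with constants that do not depend on $F$. Now $q_{a,1}=\log(2+\pi_{a,\theta}F)$. Apply Lemma~\ref{lem:forget} at time $1$. Almost surely, and for all $F$ at once, $\pi_{a,\theta}F$ converges in $\|\cdot\|_{2,\Theta}$ as $a\to-\infty$. The limits define probability measures $\pi_\theta$ on $\mathcal Z$, and by homogeneity
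\begin{equation}\label{eq:filter}
\|\theta\mapsto\pi_\theta F(\theta,\cdot)\|_{2,\Theta}\le C_*\|F\|_{3,\Theta'\times\mathcal Z}
\end{equation}
for all smooth $F$, with an a.s.\ finite $C_*$. The measures $\pi_\theta$, and hence the least such $C_*$, depend only on $\{X_u:u\le0\}$. From now on we fix a typical value of this past and let constants depend on it.

\emph{Step 2: deconvolution.} Let $g(h,x)=h^{-1/2}f(xh^{-1/2})$. Fix $m\ge2$ and real numbers $x_1,\dots,x_m$. For $s=(s_2,\dots,s_{m+1})$, let $h_t(\theta;s,z)$ be the solution of \eqref{eq:rec} started from $z$. Define
\[
G_s(\theta,z)=\prod_{t=1}^mg(h_t,x_t)P_{s_ts_{t+1}},\qquad
\nu_\theta(\psi)=\sum_s\pi_\theta\{G_s\,\psi(h_{m+1})\}.
\]
Thus $\nu_\theta$ is the unnormalized predictive law of $h_{m+1}$. When $x_t=X_t$ for $1\le t\le m+1$, we have
\[
\exp\sum_{t=1}^{m+1}q_t(\theta)=\lim_{a\to-\infty}\frac{L_{a,m+1}(\theta\mid\one,X)}{L_{a,0}(\theta\mid\one,X)}=\nu_\theta\{g(\cdot,x_{m+1})\}.
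\]
Put $T=\nu_{\theta_1}-\nu_{\theta_0}$ in Case 1, and $T(\psi)=\partial_v\nu_\theta(\psi)|_{\theta=\theta_0}$ in Case 2. By \eqref{eq:filter}, $T$ is a Schwartz distribution with compact support in $(0,\infty)$. The vector $(X_1,\dots,X_{m+1})$ has a positive conditional density given the past. So $T\{g(\cdot,x_{m+1})\}=0$ for almost all $(x_1,\dots,x_{m+1})$. By \eqref{eq:filter} this expression is continuous in these variables, so it vanishes for all of them.

Let $\chi$ be the density of $\log\eta_t^2$. Then $\chi(\log x^2-\log h)=|x|\{g(h,x)+g(h,-x)\}/2$. In the variable $\log h$ we therefore have $T*\chi=0$, and the Fourier transforms satisfy $\hat T\hat\chi=0$. The function $\hat T$ is entire, and $\hat\chi$ does not vanish near the origin. Hence
\begin{equation}\label{eq:T}
T=0\qquad\text{for all }m\text{ and all }x_1,\dots,x_m .
\end{equation}

\emph{Step 3: separation of paths.} For $\Lambda\ge2$, restrict the observations to
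\begin{equation}\label{eq:growth}
y_t=x_t^2\in[\Lambda^t,2\Lambda^t],\qquad t=1,\dots,m.
\end{equation}
By (A2), $c\Lambda^{t-1}\le h_t\le C\Lambda^{t-1}$ for $1\le t\le m+1$. The constants do not depend on $\Lambda,m,\theta,s$ or $z$.

Take paths $s\ne s'$, let $u\ge2$ be the last time at which they differ, and suppose $s_u<s'_u$. For any $z,z'\in\mathcal Z$ put $d_t=h_t(\theta;s',z')-h_t(\theta;s,z)$. Then $|d_t|\le C\Lambda^{u-2}$ for $t<u$, while \eqref{eq:order} gives $d_u\ge c\Lambda^{u-1}-C\Lambda^{u-2}$. For $t>u$ we have $d_t=\sum_j\beta_{s_t,j}d_{t-j}$. By induction over at most $p-1$ steps, there is $\Lambda_0$ such that $d_t\ge c\Lambda^{u-1}$ for $u\le t<u+p$ whenever $\Lambda\ge\Lambda_0$. After that all terms of the recursion are positive, and $d_t\ge cd_{t-1}$. Thus $d_{m+1}\ge c_m\Lambda$ for some $c_m>0$.

It follows that, for $\Lambda\ge\Lambda_0$, the compact sets
\[
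\mathcal H_s(\theta)=\{h_{m+1}(\theta;s,z):z\in\mathcal Z\}
\]
lie in disjoint intervals, separated by gaps of at least $c_m\Lambda$. Their order on the line does not depend on $\theta$. Fix $z_0\in\mathcal Z$ and put $r_s(\theta,z)=h_{m+1}(\theta;s,z)-h_{m+1}(\theta;s,z_0)$. This is linear in the difference of the variance coordinates of $z$ and $z_0$. Its coefficients are entries of a product of $m$ companion matrices, so
\begin{equation}\label{eq:diam}
\|r_s\|_{3,\Theta'\times\mathcal Z}\le C_1\gamma^m .
\end{equation}
The measure $\nu_\theta$ is carried by the sets $\mathcal H_s(\theta)$, and gives $\mathcal H_s(\theta)$ the mass $w_s(\theta)=\pi_\theta G_s>0$. The last regime enters $G_s$ only through $P_{s_ms_{m+1}}$. Hence
\begin{equation}\label{eq:P}
P_{s_mk}=w_{(s_2,\dots,s_m,k)}\Big/\sum_{k'}w_{(s_2,\dots,s_m,k')}.
\end{equation}

\emph{Step 4: masses and locations.} In Case 1, take $\Lambda=\Lambda_m\ge\Lambda_0$ so large that the gaps exceed $2C_1$ at every horizon up to $m$. By \eqref{eq:diam}, two points in the support of $\nu_\theta$ belong to the same $\mathcal H_s(\theta)$ if and only if they are within $2C_1$ of each other. By \eqref{eq:T}, $\nu_{\theta_1}=\nu_{\theta_0}$. The two measures therefore have the same components, and the common order matches their labels. So $w_s(\theta_1)=w_s(\theta_0)$, and \eqref{eq:P} gives $\dot P=0$. Moreover,
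\begin{equation}\label{eq:loc1}
|h_t(\theta_1;s,z_0)-h_t(\theta_0;s,z_0)|\le2C_1\gamma^{t-1},\qquad 3\le t\le m+1 .
\end{equation}

In Case 2, take $\Lambda=\Lambda_0$ for all $m$. Choose a smooth $\psi$ that equals $1$ near $\mathcal H_s(\theta_0)$ and $0$ near the other sets. It has the same property for all $\theta$ close to $\theta_0$. Applying \eqref{eq:T} to $\psi$ gives $\partial_vw_s(\theta_0)=0$, so again $\dot P=0$. Applying it also to $h\psi(h)$ shows that the mean of the component,
\begin{equation}\label{eq:mean}
h_{m+1}(\theta;s,z_0)+\frac{\pi_\theta(\bar G_sr_s)}{\pi_\theta\bar G_s},
\qquad \bar G_s(\theta,z)=\frac{G_s(\theta,z)}{G_s(\theta,z_0)},
\end{equation}
has zero derivative at $\theta_0$ in the direction $v$.

We bound the derivative of the ratio in \eqref{eq:mean}. Since $x_t^2/h_t\le C\Lambda_0$, the first three derivatives of $\log g(h_t,x_t)$ with respect to $\log h_t$ are bounded. Changing $z$ changes $\log h_t$ by at most $C\gamma^t$. Hence $c\le\bar G_s\le C$, uniformly in $m$. Next, $h_t$ is a polynomial of degree $O(t)$, with non-negative coefficients, in the GARCH coefficients and the variance coordinates of $z$. All of these are bounded away from zero. The derivatives of $\log h_t$ of orders $1$ to $3$ are thus $O(t^3)$, and $\|\bar G_s\|_{3,\Theta'\times\mathcal Z}\le Cm^C$. By \eqref{eq:filter} and \eqref{eq:diam}, the derivative of the ratio is $O(m^C\gamma^m)$. Applying this at every horizon gives
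\begin{equation}\label{eq:loc2}
|\partial_vh_t(\theta_0;s,z_0)|\le Ct^C\gamma^t,\qquad 3\le t\le m+1 .
\end{equation}

\emph{Step 5: conclusion.} In Case 1 subtract the recursions \eqref{eq:rec} at $\theta_1$ and $\theta_0$, and use \eqref{eq:loc1}. In Case 2 differentiate \eqref{eq:rec}, and use \eqref{eq:loc2}. In both cases, for every regime $k$,
\begin{equation}\label{eq:final}
\dot\omega_k+\sum_{i=1}^q\dot\alpha_{k,i}\,y_{m+1-i}+\sum_{j=1}^p\dot\beta_{k,j}\,h_{m+1-j}(\theta_0;s,z_0)\longrightarrow0
\qquad(m\to\infty),
\end{equation}
uniformly over paths with $s_{m+1}=k$ and over observations satisfying \eqref{eq:growth}.

Suppose some $\dot\beta_{k,j}$ is non-zero, and take the smallest such $j$. Change only the regime $s_{m+1-j}$, which is possible because $K\ge2$. By Step 3, $h_{m+1-j}$ changes by at least a fixed $c>0$. The earlier variances do not change, and the later ones have coefficient zero in \eqref{eq:final}. This contradicts \eqref{eq:final}, so all $\dot\beta_{k,j}$ vanish. The values $y_{m+1-i}$ vary freely over intervals of length at least $1$, so all $\dot\alpha_{k,i}$ vanish. Then $\dot\omega_k=0$ as well. Together with $\dot P=0$ this gives $v=0$. \qed

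\end{document}
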